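\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Cen}{\mathbf{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[$2$-arc-transitive digraphs of diagonal type]
{A short classification of $2$-arc-transitive digraphs of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Giudici and Xia classified the connected digraphs admitting a $2$-arc-transitive group that is vertex-quasiprimitive of type SD, and determined their automorphism groups. We give a short proof of their theorem which, unlike the original, is independent of the classification of finite simple groups. We also give a short proof of their reduction theorem for product actions.

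\textit{Key words:} digraphs; $2$-arc-transitive; diagonal groups

\textit{MSC2020:} 05C20, 05C25, 20B25
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{digraph} $\Gamma$ we mean a finite set $V$ of vertices with a nonempty relation $\rightarrow$ such that $u\rightarrow v$ and $v\rightarrow u$ never both hold. A sequence of vertices $v_0\rightarrow v_1\rightarrow\dots\rightarrow v_s$ is an \emph{$s$-arc}, or an \emph{arc} when $s=1$. If $G\leqslant\Aut(\Gamma)$ has a single orbit on $s$-arcs, then $\Gamma$ is called \emph{$(G,s)$-arc-transitive}, and we omit $G$ when $G=\Aut(\Gamma)$. The digraph is \emph{vertex-primitive} when $\Aut(\Gamma)$ is primitive on $V$. A permutation group is \emph{quasiprimitive} when all its nontrivial normal subgroups are transitive.

Vertex-quasiprimitive groups can act $s$-arc-transitively for arbitrarily large $s$ on digraphs other than directed cycles~\cite{CLP}. Giudici, Li and Xia~\cite{GLX} found the first vertex-primitive examples with $s=2$, and asked whether $s$ is bounded in the primitive case. Giudici and Xia~\cite{GX} reduced this question to almost simple groups, for which see~\cite{CY} and the introduction of~\cite{LSWX}. Their results are also used in the recent papers~\cite{CP,LSWX}. The purpose of this paper is to give simpler proofs of them.

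Let $T$ be a finite nonabelian simple group and $k\geqslant2$. The \emph{diagonal action} of $T^k$ is its action on the right cosets of $\{(t,\dots,t)\mid t\in T\}$. Up to permutation isomorphism, the quasiprimitive groups of type SD are the permutation groups having some $T^k$, in diagonal action, as their only minimal normal subgroup. The main theorem is the following, where $\Gamma(T)$ is the digraph of Construction~\ref{con}.

\begin{theorem}[{\cite[Theorem~1.2]{GX}}]\label{thmSD}
If a connected digraph $\Gamma$ is $(G,2)$-arc-transitive for a vertex-quasiprimitive group $G$ of type $\mathrm{SD}$, then $\Gamma\cong\Gamma(T)$ for some nonabelian simple group $T$. The full automorphism group of $\Gamma$ is then vertex-primitive of type $\mathrm{SD}$, and is intransitive on $3$-arcs.
\end{theorem}

Now let $\Sym(\Delta)\wr\Sy_m$ act on $\Delta^m$ in product action. The \emph{component} of a subgroup $G$ is the group of all $h_1$ that occur in elements $(h_1,\dots,h_m)\pi$ of $G$ with $1^\pi=1$. For a digraph $\Sigma$ on $\Delta$, the \emph{direct power} $\Sigma^m$ is the digraph on $\Delta^m$ whose arcs are the pairs forming an arc of $\Sigma$ in every coordinate.

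\begin{theorem}[{\cite[Theorem~1.3]{GX}}]\label{thmProduct}
Let $N$ be a transitive normal subgroup of $H\leqslant\Sym(\Delta)$, and let $N^m\leqslant G\leqslant H\wr\Sy_m$, where $G$ is transitive on the $m$ coordinates and has component $H$. For $s\geqslant2$, every $(G,s)$-arc-transitive digraph on $\Delta^m$ is of the form $\Sigma^m$, with $\Sigma$ an $(H,s)$-arc-transitive digraph on $\Delta$.
\end{theorem}

A quasiprimitive group of type CD is a group $G$ as in Theorem~\ref{thmProduct} with $m\geqslant2$, $H$ of type SD and $N=\Soc(H)$. A primitive group of type PA has the same form with $H$ primitive and almost simple. This leads to the remaining conclusions~\cite[Corollaries~1.4--1.6]{GX}.

\begin{corollary}\label{corCD}
If a connected digraph $\Gamma$ is $(G,2)$-arc-transitive for a vertex-quasiprimitive group $G$ of type $\mathrm{CD}$, then $\Gamma\cong\Gamma(T)^m$ for some nonabelian simple group $T$ and some $m\geqslant2$, and $\Gamma$ is not $3$-arc-transitive.
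\end{corollary}

\begin{corollary}\label{corReduction}
Let $\Gamma$ be a $(G,s)$-arc-transitive digraph other than a directed cycle, with $s\geqslant2$ and $G$ vertex-primitive. Then for some $m\geqslant1$, either $s=2$ and $\Gamma\cong\Gamma(T)^m$, or $\Gamma\cong\Sigma^m$ where $\Sigma$ is $(H,s)$-arc-transitive for a vertex-primitive almost simple group $H$.
\end{corollary}

The only earlier proof of Theorem~\ref{thmSD} known to us is that in~\cite{GX}. It identifies $\Gamma$ through seven lemmas on the factorization $G_v=G_{uv}G_{vw}$ given by a $2$-arc $u\rightarrow v\rightarrow w$, and on its projections to $\Aut(T)$ and $\Sy_k$. To find $\Aut(\Gamma)$, it then invokes the Schreier conjecture and the theorem of Baddeley and Praeger~\cite{BP} on overgroups of quasiprimitive groups, both of which rest on the classification of finite simple groups.

Each of these two stages is replaced here by one observation. First, every $2$-arc has the form $u\rightarrow u^h\rightarrow u^{h^2}$ for some $h\in T^k$ \emph{with a trivial entry}. Reading off that entry identifies $\Gamma$, with no analysis of $G_v$. Second, the two kernels attached to an arc $v\rightarrow w$ of $\Gamma(T)$ induce \emph{commuting transitive groups} on the in-neighbours of $v$. Such groups are regular, and this determines $\Aut(\Gamma(T))$. Only textbook group theory is needed, except in Corollary~\ref{corReduction}, which uses the O'Nan--Scott theorem.

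Several ingredients come from~\cite{GX}, and are reproved below: the digraph $\Gamma(T)$ with its explicit automorphisms, the arc-transitivity of vertex-transitive normal subgroups, and the use of connectivity to show that certain entries are distinct. Lemma~\ref{lemTW} is a weak form, for digraphs, of the Thompson--Wielandt theorem. Its proof adapts the known arguments for graphs; see Fan~\cite{Fan} and van Bon~\cite{vB}.

After the preliminaries in Section~\ref{secPre}, we prove Theorem~\ref{thmSD} in Section~\ref{secSD}, in the more general form of Theorem~\ref{thmGeneral}. Theorem~\ref{thmProduct} and the corollaries are proved in Section~\ref{secProduct}.

\section{Preliminaries}\label{secPre}

Groups are finite and act on the right, and $A^\Omega$ is the group induced by $A$ on an invariant set $\Omega$. We write $\Gamma^-(v)$ and $\Gamma^+(v)$ for the sets of in-neighbours and out-neighbours of a vertex $v$. Connectivity refers to the underlying graph.

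For a group $T$, the \emph{holomorph} $\Hol(T)$ is the normalizer in $\Sym(T)$ of the group of left translations. It consists of the maps $t\mapsto(a^{-1}t)^\varphi$ with $a\in T$ and $\varphi\in\Aut(T)$, and its stabilizer of $1$ is $\Aut(T)$. Its blocks containing $1$ are the characteristic subgroups of $T$, so it is primitive when $T$ is characteristically simple. A permutation of $T$ commuting with all right translations is a left translation.

We use the standard criterion for primitivity of diagonal groups~\cite[Section~4.5 and Theorem~4.5A]{DM}: if a permutation group contains $T^k$ in diagonal action as a normal subgroup and permutes the $k$ simple factors primitively, then it is primitive with socle $T^k$. It is therefore of type SD.

\subsection{Normal subgroups}

The last assertion of the next lemma is the case $s=2$ of~\cite[Corollary~2.11]{GX}, which is also derived there from arcs traced out by a single element of $N$.

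\begin{lemma}\label{lemShift}
Let $\Gamma$ be a $(G,2)$-arc-transitive digraph, let $N\trianglelefteq G$ be vertex-transitive, and let $v\rightarrow v^g$ be an arc with $g\in N$. Then every $2$-arc has the form $u\rightarrow u^h\rightarrow u^{h^2}$ for some $G$-conjugate $h$ of $g$. Moreover, $N$ is arc-transitive.
\end{lemma}

\begin{proof}
Any $2$-arc is the image of $v\rightarrow v^g\rightarrow v^{g^2}$ under some $y\in G$; take $u=v^y$ and $h=g^y$. Since $h\in N$, consecutive arcs always lie in the same $N$-orbit. So the $N$-orbit of $v\rightarrow v^g$ contains all arcs leaving $v^g$, and hence all arcs.
\end{proof}

\subsection{Two lemmas on subnormal subgroups}

The generalized Fitting subgroup $F^*(A)$ of a group $A$ is generated by the Fitting subgroup and the components (subnormal quasisimple subgroups) of $A$. We need three basic facts from~\cite[Section~6.5]{KS}: if $A\neq1$ then $F^*(A)\neq1$; if $F^*(A)\leqslant L\trianglelefteq A$ then $F^*(A)=F^*(L)$; and a component of $A$ centralizes every subnormal subgroup not containing it. The next lemma is a well-known fact in the spirit of Wielandt's theory of subnormal subgroups.

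\begin{lemma}\label{lemPerfect}
If $P\trianglelefteq L\trianglelefteq A$ and $P$ is perfect, then $F^*(A)$ normalizes $P$.
\end{lemma}

\begin{proof}
Each component of $A$ lies in $P$ or centralizes $P$. If $F$ is the Fitting subgroup of $A$, then $P\trianglelefteq P(L\cap F)=L\cap PF\trianglelefteq PF$, and both quotients are solvable. So $P$ is the last term of the derived series of $PF$, and $F$ normalizes it.
\end{proof}

\begin{lemma}\label{lemTW}
Let $v\rightarrow w$ be an arc of a vertex-primitive digraph $\Gamma$, and let $Y=\Aut(\Gamma)$. Suppose that $Y_w$ is primitive on $\Gamma^-(w)$, that $|\Gamma^-(w)|>1$, and that some involution $\tau\in\Sym(V)$ swaps $v$ and $w$ and maps every arc to the reverse of an arc. Let $K$ be the kernel of $Y_v$ on $\Gamma^+(v)$, and $L$ the kernel of $Y_w$ on $\Gamma^-(w)$. Then:
\begin{itemize}
\item[(a)] a $\tau$-invariant normal subgroup of $Y_v$ or of $Y_w$ is trivial;
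\item[(b)] $K\cap L$ is solvable.
\end{itemize}
\end{lemma}

\begin{proof}
Put $C=Y_{vw}$. Then $K$ and $L$ are normal subgroups of $C$, and $\tau$ normalizes $Y$ and $C$, swaps $Y_v$ with $Y_w$, and swaps $K$ with $L$. As $Y_w$ moves $v$, the maximal subgroups $Y_v$ and $Y_w$ are distinct and so generate $Y$. A subgroup as in~(a) is therefore normal in $Y$. It fixes a vertex, so it is trivial.

For~(b) we may assume $C\neq1$. If $F^*(C)\leqslant L$, then $F^*(C)=F^*(L)\trianglelefteq Y_w$, contrary to~(a). Hence the normal closure $J$ of $F^*(C)$ in $Y_w$ acts nontrivially, and so transitively, on $\Gamma^-(w)$. Thus $Y_w=JC$.

Let $P$ be the last term of the derived series of $K\cap L$. It is normalized by $C$ and $\tau$. For each $y\in Y_w$ we have $P\trianglelefteq L\trianglelefteq C^y$, so $F^*(C)^y$ normalizes $P$ by Lemma~\ref{lemPerfect}. Therefore $P\trianglelefteq JC=Y_w$, and $P=1$ by~(a).
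\end{proof}

\section{Vertex-quasiprimitive digraphs of type SD}\label{secSD}

In this section $T$ is a nonabelian simple group.

\subsection{The digraph $\Gamma(T)$ and its automorphisms}

The following is~\cite[Construction~3.1]{GX}, with the coordinates indexed by $T$ itself.

\begin{construction}\label{con}
Let $N\cong T^{|T|}$ be the group of all functions $T\to T$ under pointwise multiplication, let $D$ be the subgroup of constant functions, and let $g\in N$ be the function $g(x)=x$. The vertex set $V$ of $\Gamma(T)$ consists of the right cosets of $D$ in $N$, and the arcs are $Df\rightarrow Dgf$ for $f\in N$.
\end{construction}

We write $[f(x)]$ for $Df$, with $x$ always denoting the variable, so that constant left factors inside the brackets may be dropped. Acting by right multiplication, $N$ is transitive on the vertices and on the arcs. Put
\[
v=[1],\qquad w=v^g=[x],\qquad u_t=[x^{-1}t]\quad(t\in T).
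\]
Then $\Gamma^+(v)=\{[xt]\mid t\in T\}$ and $\Gamma^-(v)=\{u_t\mid t\in T\}$. The $u_t$ are distinct, since $T$ has trivial centre. We identify both $\Gamma^-(v)$ and $\Gamma^-(w)$ with $T$, by giving the label $t$ to $u_t$ and to $u_t^g=[x^{-1}tx]$. In particular, $v\in\Gamma^-(w)$ has label $1$.

If $w=u_t$, then $x=t^{-1}x^{-1}t$ for all $x$, so inversion is an automorphism of the nonabelian group $T$, which is absurd. Hence $w\rightarrow v$ fails, and by arc-transitivity $\Gamma(T)$ is a digraph.

For $a\in T$ and $\varphi\in\Aut(T)$, define permutations of $V$ by
\[
\beta_{a,\varphi}\colon[f(x)]\mapsto[f(ax^{\varphi^{-1}})^\varphi]
\qquad\text{and}\qquad
\tau\colon[f(x)]\mapsto[f(x^{-1})x].
\]
The $\beta_{a,\varphi}$ are closed under composition, so they form a group $B$. The maps $\lambda_a=\beta_{a,1}$ form a subgroup $\Lambda$.

\begin{lemma}\label{lemLocal}
The following hold in $\Gamma(T)$.
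\begin{itemize}
\item[(a)] $B$ is a group of automorphisms that fixes $v$ and $w$ and acts faithfully on $\Gamma^-(v)$ as $\Hol(T)$.
\item[(b)] $B$ normalizes $N$, and $X=N\rtimes B$ is vertex-primitive. It has type $\mathrm{SD}$ and permutes the simple factors of $N$ as $\Hol(T)$.
\item[(c)] $\tau$ is an involution that swaps $v$ and $w$ and maps every arc to the reverse of an arc.
\item[(d)] $\Lambda$ fixes $\Gamma^+(v)$ pointwise and induces $\Inn(T)$ on $\Gamma^-(w)$. On $\Gamma^-(v)$, the groups $\Lambda$ and $\Lambda^\tau$ induce the groups of left and right translations respectively.
\end{itemize}
\end{lemma}

\begin{proof}
The formula for $\beta_{a,\varphi}$ defines an automorphism of $N$ that preserves $D$ and sends $g$ to $a^\varphi g\in Dg$. Hence $\beta_{a,\varphi}$ preserves arcs, fixes $v$ and $w$, and normalizes $N$. It permutes both the vertices $u_t$ and the simple factors of $N$ according to $t\mapsto(a^{-1}t)^\varphi$. This gives~(a) and, by the primitivity criterion, also~(b).

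It is immediate that $\tau^2=1$ and $v^\tau=w$. The image of $([f(x)],[xf(x)])$ under $\tau$ is $([xe(x)],[e(x)])$ with $e(x)=x^{-1}f(x^{-1})x$, which proves~(c). Finally, (d) follows from
\begin{align*}
[xt]^{\lambda_a}&=[xt],&[x^{-1}tx]^{\lambda_a}&=[x^{-1}a^{-1}tax],\\
[x^{-1}t]^{\lambda_a}&=[x^{-1}a^{-1}t],&[x^{-1}t]^{\tau\lambda_a\tau}&=[xtax]^\tau=[x^{-1}ta].\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{propAut}
$\Aut(\Gamma(T))=X$, and $\Gamma(T)$ is $2$-arc-transitive but not $3$-arc-transitive.
\end{proposition}

\begin{proof}
Let $Y=\Aut(\Gamma(T))$, $C=Y_{vw}$ and $\Omega=\Gamma^-(v)$. Since $X\leqslant Y$ and $B^g\leqslant Y_w$, Lemma~\ref{lemLocal} shows that Lemma~\ref{lemTW} applies. Take $K$ and $L$ as there, and put $Z=K\cap L$. Note that $\Lambda\leqslant K$ and $\Lambda^\tau\leqslant L$.

We first bound the action of $Y_v$ on $\Omega$. The group $C\geqslant B$ is primitive on $\Omega$, and $|\Omega|=|T|$ is not a prime power. So its solvable normal subgroup $Z$ acts trivially on $\Omega$. As $[K,L]\leqslant Z$, the group $K^\Omega$ centralizes $L^\Omega$, which contains all right translations. Hence $K^\Omega=\Lambda^\Omega$ is the group of left translations. Since $K\trianglelefteq Y_v$, we get $Y_v^\Omega\leqslant\Hol(T)$.

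Conjugating by $g$, we see that $Y_w$ induces a subgroup of $\Hol(T)$ on $\Gamma^-(w)$. There $C$ fixes the vertex $v$, whose label is $1$. The action of $C$ on $\Gamma^-(w)$ is thus a homomorphism
\[
\theta\colon C\to\Aut(T),\qquad\text{with }\ker\theta=L\text{ and }\theta(\Lambda)=\Inn(T).
\]

Next let $K_0$ be the kernel of $K$ on $\Omega$, so that $Z\leqslant K_0\trianglelefteq Y_v$ and $K=K_0\rtimes\Lambda$. The kernel of $\theta$ on $K$ is $Z\leqslant K_0$, so $\theta(K_0)$ meets $\theta(\Lambda)=\Inn(T)$ trivially. Both groups are normal in $\theta(K)$, and so they commute. But $\Inn(T)$ has trivial centralizer in $\Aut(T)$, because $T$ has trivial centre. Hence $\theta(K_0)=1$, that is, $K_0=Z$. Now $K_0$ is $\tau$-invariant, and Lemma~\ref{lemTW}(a) gives $K_0=1$. Therefore $|L|=|K|=|T|$ and
\[
|C|\leqslant|L|\,|\Aut(T)|=|\Hol(T)|=|B|.
\]
So $C=B$, and $Y=NC=X$ as $N$ is arc-transitive.

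Since $B$ fixes the arc $v\rightarrow w$ and is transitive on $\Gamma^-(v)$, the digraph is $2$-arc-transitive. The stabilizer in $Y$ of the $2$-arc $u_1\rightarrow v\rightarrow w$ consists of the maps $\beta_{1,\varphi}$. These all fix $[x^2]$, which is one of the $|T|$ out-neighbours of $w$. So the digraph is not $3$-arc-transitive.
\end{proof}

\subsection{Classification}

The next theorem contains Theorem~\ref{thmSD}. Like~\cite[Theorem~3.15]{GX}, it applies to every group $G$ with $T^k\leqslant G\leqslant T^k.(\Out(T)\times\Sy_k)$, whether quasiprimitive or not.

\begin{theorem}\label{thmGeneral}
Let $\Gamma$ be a connected $(G,2)$-arc-transitive digraph, where $G$ has a normal subgroup $N=T^k$, $k\geqslant2$, in diagonal action on the vertices. Then $k=|T|$ and $\Gamma\cong\Gamma(T)$. The group $\Aut(\Gamma)\cong T^k\rtimes\Hol(T)$ is vertex-primitive of type $\mathrm{SD}$, permutes the simple factors of its socle $T^k$ as $\Hol(T)$, and is intransitive on $3$-arcs.
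\end{theorem}

\begin{proof}
Identify $T$ with the diagonal subgroup $D$ of $N$. Choose an arc $D\rightarrow Dg$, where $g=(g_1,\dots,g_k)$ and $g_1=1$. By Lemma~\ref{lemShift}, the arcs of $\Gamma$ are precisely $Df\rightarrow Dgf$ for $f\in N$. We show that $i\mapsto g_i$ is a bijection from $\{1,\dots,k\}$ to $T$. Relabelling the coordinates by this bijection then turns $\Gamma$ into $\Gamma(T)$, and the remaining assertions follow from Lemma~\ref{lemLocal}(b) and Proposition~\ref{propAut}.

Suppose $g_i=g_j$. The condition $f_i=f_j$ on a vertex $Df$ holds at one end of an arc if and only if it holds at the other. It holds at $D$, so by connectivity it holds everywhere, and $i=j$. Thus the map is injective, and its image $S$ contains a nonidentity element.

Now let $t\in T$, and apply Lemma~\ref{lemShift} to the $2$-arc
\[
Dg^{-1}t\rightarrow D\rightarrow Dg.
\]
We obtain a $G$-conjugate $h$ of $g$ with $Dg^{-1}th=D$ and $Dh=Dg$. In other words,
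\[
th=gc\quad\text{and}\quad h=dg\qquad\text{for some }c,d\in T.
\]
Hence $tdg=gc$. The first coordinate gives $td=c$, so $c$ commutes with $g$ and $c\in\Cen_T(S)$. Since $g_1=1$ and $G$ permutes the simple factors of $N$, the conjugate $h$ also has a trivial entry, say $h_j=1$. The $j$th coordinate of $th=gc$ now reads $t=g_jc$.

We have shown that $T=S\,\Cen_T(S)$. Both factors normalize $\Cen_T(S)$, so this subgroup is normal in $T$. It is proper because $S$ is not central. Therefore $\Cen_T(S)=1$ and $S=T$.
\end{proof}

\section{Product action}\label{secProduct}

\begin{proof}[Proof of Theorem~\ref{thmProduct}]
Let $\Gamma$ be such a digraph. It is vertex-transitive, so every $2$-arc extends to an $s$-arc and $\Gamma$ is $(G,2)$-arc-transitive. By Lemma~\ref{lemShift} its arc set is an orbit of $N^m$, and so equals $E_1\times\dots\times E_m$ for some orbits $E_i$ of $N$ on $\Delta\times\Delta$. Each $(h_1,\dots,h_m)\pi\in G$ preserves this set, whence
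\[
E_1^{h_1}=E_{1^\pi}.
\]
The elements with $1^\pi=1$ show that $H$ preserves $E_1$. The displayed equation and transitivity on coordinates then give $E_i=E_1$ for all $i$. Thus $\Gamma=\Sigma^m$ with $\Sigma=(\Delta,E_1)$.

The map $\alpha\mapsto(\alpha,\dots,\alpha)$ embeds $\Sigma$ in $\Gamma$, so $\Sigma$ is a digraph. Given two $s$-arcs of $\Sigma$, some $(h_1,\dots,h_m)\pi\in G$ carries the image of the first to the image of the second. Then $h_1\in H$ carries the first $s$-arc to the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corCD}]
By Theorem~\ref{thmProduct}, $\Gamma=\Sigma^m$ where $\Sigma$ is $(H,2)$-arc-transitive and $H$ has type SD. Being a projection of $\Gamma$, the digraph $\Sigma$ is connected, so $\Sigma\cong\Gamma(T)$ by Theorem~\ref{thmSD}.

To treat $\Gamma(T)^m$, replace $T$, $N$, $\Lambda$, $B$ and $X$ by $T^m$, $N^m$, $\Lambda^m$, $B\wr\Sy_m$ and $X\wr\Sy_m$, and repeat each of $v$, $w$, $g$ and $\tau$ in all $m$ coordinates. We have $\Hol(T)\wr\Sy_m=\Hol(T^m)$. Also $X\wr\Sy_m$ is primitive in product action, because $X$ is primitive and not regular~\cite[Lemma~2.7A]{DM}. So Lemma~\ref{lemLocal} remains true, apart from the second sentence of~(b). The proof of Proposition~\ref{propAut} does not use that sentence, and needs only that $T$ is nonabelian and characteristically simple. It therefore gives $\Aut(\Gamma(T)^m)=X\wr\Sy_m$. If this group were transitive on $3$-arcs, then $\Gamma(T)$ would be $3$-arc-transitive by Theorem~\ref{thmProduct}, contrary to Proposition~\ref{propAut}.
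\end{proof}

\begin{proof}[Proof of Corollary~\ref{corReduction}]
Primitivity implies that $\Gamma$ is connected. A vertex-regular normal subgroup of $G$ would be arc-transitive by Lemma~\ref{lemShift}, making $\Gamma$ a directed cycle, as first shown by Praeger~\cite[Theorem~3.1]{P89}. So $G$ has no regular normal subgroup, and by the O'Nan--Scott theorem (see~\cite[Section~5]{P97}) it is almost simple or of type PA, SD or CD. In the first case take $\Sigma=\Gamma$, and in the second apply Theorem~\ref{thmProduct}. The last two cases are covered by Theorem~\ref{thmSD} and Corollary~\ref{corCD}.
\end{proof}

\end{document}
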